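\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\Yc}{\mathcal{Y}_c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Polynomial algebras and exact sequences for principal subspaces of
$\widehat{\mathfrak{sl}(n)}$-modules\footnote{Mathematics Subject
Classification: 17B69, 17B65. Keywords: principal subspaces, lattice
vertex operators, intertwining operators, recursions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Calinescu's exact sequences for the principal
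subspaces of the level $1$ standard
$\widehat{\mathfrak{sl}(l+1)}$-modules. Inside the Fock space, each
principal subspace is a polynomial algebra times a highest weight
vector. The first map of each sequence is then multiplication by one
variable, and the second sets that variable to zero and renames the
others. The proof uses no presentation, no difference two basis and no
character formula. The recursions, the graded dimensions and the
presentations of the principal subspaces are obtained as consequences.
\end{abstract}

\section{Introduction}

Vertex operator constructions of affine Lie algebras have been tied to
the Rogers-Ramanujan identities since the work of Lepowsky and Wilson
\cite{LW}. In the untwisted construction of \cite{FK} and \cite{S}, the
sum sides of these identities are graded dimensions of the principal
subspaces of Feigin and Stoyanovsky \cite{FS}. Capparelli, Lepowsky and
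Milas (\cite{CLM1}, \cite{CLM2}) showed, for
$\widehat{\mathfrak{sl}(2)}$, that the classical recursions for the sum
sides come from exact sequences built from intertwining operators.
Calinescu \cite{C} found the corresponding sequences for
$\widehat{\mathfrak{sl}(l+1)}$ at level $1$, and Calinescu, Lepowsky and
Milas \cite{CalLM} extended them to types $D$ and $E$.

Let $\mathfrak{n}\subset\mathfrak{sl}(l+1)$ be the span of the positive
root vectors, and let $\nb=\mathfrak{n}\otimes\C[t,t^{-1}]$. The
principal subspace of the level $1$ standard module $L(\Lambda_k)$,
$0\le k\le l$, is $W(\Lambda_k)=U(\nb)\cdot v_{\Lambda_k}$. The
difficulty in the sequences of \cite{C} is exactness at the middle term.
In \cite{C} this is deduced from a presentation of the $W(\Lambda_k)$,
which is proved by straightening monomials into difference two form and
showing that the resulting monomials are independent. A remark following
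the proof notes the lack of an elementary argument avoiding the
presentation. The proof in \cite{CalLM} dispenses with bases, but it also
establishes the presentation first. One can instead count dimensions,
using the monomial bases of Georgiev \cite{G} or their generalizations
(\cite{R}, \cite{MP}, \cite{Ka}); the work then lies in the basis theorem.

We avoid these steps by locating $W(\Lambda_k)$ inside the Fock space
$V_P=M(1)\otimes\C[P]$, regarded as an ordinary commutative algebra.
Define $y_{i,n}\in V_P$, for $1\le i\le l$ and $n\ge0$, by
\begin{equation}\label{ydef}
y_i(z)=\sum_{n\ge0}y_{i,n}z^n
=\exp\Big(\sum_{n\ge1}\frac{\alpha_i(-n)}{n}z^n\Big)e^{\alpha_i},
\end{equation}
and let $S$ be the subalgebra that they generate. (The notation is
recalled in Section 2.)

\begin{introtheorem}
The elements $y_{i,n}$ are algebraically independent, and
$W(\Lambda_k)=S\,e^{\lambda_k}$ for $k=0,\dots,l$.
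\end{introtheorem}

The reason is that $y_i(x)$ and the vertex operator $Y(e^{\alpha_i},x)$
differ by an invertible factor that preserves both spaces. From this we
obtain the main theorem of \cite{C} (Theorem 2, or Theorem 4.1, there).

\begin{introtheorem}
For $j=1,\dots,l$ and $\lambda^j=\alpha_j-\lambda_j$, the sequence
\[
0\longrightarrow W(\Lambda_j)\xrightarrow{\;e^{\lambda^j}\;}W(\Lambda_0)
\xrightarrow{\;\Yc(e^{\lambda_j},x)\;}W(\Lambda_j)\longrightarrow0
\]
is exact.
\end{introtheorem}

Indeed, we show that it is isomorphic to
\[
0\longrightarrow S\xrightarrow{\;y_{j,0}\;}S\xrightarrow{\;\sigma_j\;}S
\longrightarrow0,
\]
where $\sigma_j$ is the substitution $y_{j,0}\mapsto0$,
$y_{j,n+1}\mapsto-y_{j,n}$. The entire proof consists of Section 3 and
the beginning of Section 4. It relies only on the standard formulas for
lattice vertex operators.

Let $\chi_0$ be the graded dimension of $W(\Lambda_0)$ and let $(a_{ij})$
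be the Cartan matrix. As in \cite{C}, exactness gives recursions.

\begin{introtheorem}
For $j=1,\dots,l$,
\[
\chi_0(x_1,\dots,x_l;q)=\chi_0(x_1,\dots,x_jq,\dots,x_l;q)
+x_jq\,\chi_0(x_1q^{a_{j1}},\dots,x_lq^{a_{jl}};q).
\]
\end{introtheorem}

The presentation (Theorem 1 of \cite{C}) is no longer needed for these
results, but it too has a short proof from the polynomial description.
We include that proof, so that all three theorems of \cite{C} are
recovered.

Theorem 1 is close to several known statements. Borcherds \cite{B}
described an integral form of a whole lattice vertex algebra as a subring
of the Fock space, and McRae \cite{Mc} proved that this form is the
vertex subring generated by lattice vectors. Theorem 1 is an analogue in
which only the $e^{\alpha_i}$ are used as generators. It is also a
counterpart of the description of the dual of a principal subspace by
symmetric polynomials, due to Feigin and Stoyanovsky \cite{FS} and
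related to cohomological Hall algebras in \cite{DM} and \cite{JKL}. In
rank one, Feigin and Feigin \cite{FF} studied principal subspaces by
means of Jack polynomials. Removing Heisenberg factors from a vertex
operator is the idea behind the $\mathcal{Z}$-operators of \cite{LW};
here we remove just the annihilation factor. Our contribution is the
direct argument of Section 3, together with the observation that the
maps of \cite{C} become elementary in these coordinates.

Section 2 fixes the notation and states the standard facts that we use.
Theorem 1 is proved in Section 3. Section 4 contains Theorems 2 and 3 and
the graded dimensions. Section 5, on which nothing earlier depends,
treats the presentations.

\section{Vertex operator constructions of the level one modules}

Let $\mathfrak{g}=\mathfrak{sl}(l+1)$ with $l\ge1$. We identify its
Cartan subalgebra $\mathfrak{h}$ with $\mathfrak{h}^*$ by the invariant
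form for which the roots have square length $2$. Let
$\alpha_1,\dots,\alpha_l$ be the simple roots and
$\lambda_1,\dots,\lambda_l$ the fundamental weights, so that
\[
\la\alpha_i,\alpha_j\ra=a_{ij},\qquad\la\lambda_j,\alpha_i\ra=\delta_{ij}.
\]
Put $\lambda_0=0$, and let $Q\subset P$ be the root and weight lattices.
We write $g(m)$ for $g\otimes t^m\in\widehat{\mathfrak{g}}$, and
$x_\alpha$ for a root vector. The Lie algebra $\nb$ is generated by the
$x_{\alpha_i}(m)$, $1\le i\le l$, $m\in\Z$.

Let $M(1)$ be the polynomial algebra in the $\alpha_i(-n)$, $n\ge1$, and
set
\[
V_P=M(1)\otimes\C[P]=\bigoplus_{\mu\in P}V_P^\mu,\qquad V_P^\mu=M(1)e^\mu.
\]
Products in $V_P$ are always taken in the commutative algebra structure,
with $e^\lambda e^\mu=e^{\lambda+\mu}$. For $h\in\mathfrak{h}$, the
operator $h(m)$ is multiplication by $h(m)$ if $m<0$. If $m\ge0$, it is
the derivation determined by
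\begin{equation}\label{der}
h(m)\cdot\alpha_i(-n)=m\,\delta_{m,n}\la h,\alpha_i\ra,\qquad
h(m)\cdot e^\mu=\delta_{m,0}\la h,\mu\ra e^\mu.
\end{equation}
For $\lambda\in P$ let
\[
E^-(-\lambda,x)=\exp\Big(\sum_{n\ge1}\frac{\lambda(-n)}{n}x^{n}\Big),\qquad
E^+(-\lambda,x)=\exp\Big(-\sum_{n\ge1}\frac{\lambda(n)}{n}x^{-n}\Big),
\]
and let $x^\lambda$ act on $V_P^\mu$ as $x^{\la\lambda,\mu\ra}$. The
operator $E^+(-\lambda,x)$ maps $V_P^\mu$ into $V_P^\mu[x^{-1}]$, and its
inverse is $E^+(\lambda,x)$. It is multiplicative, being the exponential
of a derivation. So is $x^\lambda$, and hence so is
\[
\Phi_\lambda(x)=E^+(-\lambda,x)\,x^\lambda.
\]
The lattice vertex operators are given by
\begin{equation}\label{Y}
Y(e^\lambda,x)w=\epsilon(\lambda,\mu)\,E^-(-\lambda,x)\,e^\lambda\,
\Phi_\lambda(x)w,\qquad w\in V_P^\mu,
\end{equation}
where $\epsilon:P\times P\to\C^\times$ is the usual $2$-cocycle.

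We use two standard constructions. The first is that of \cite{FK} and
\cite{S} (see \cite{FLM}, \cite{LL}). The operators $h(m)$, together
with the coefficients of
\[
Y(e^\alpha,x)=\sum_{m\in\Z}x_\alpha(m)x^{-m-1}\qquad(\alpha\text{ a root}),
\]
make $V_P$ a $\widehat{\mathfrak{g}}$-module of level $1$. For
$k=0,\dots,l$, the submodule $\bigoplus_{\beta\in Q}V_P^{\lambda_k+\beta}$
is $L(\Lambda_k)$, with highest weight vector
$v_{\Lambda_k}=e^{\lambda_k}$.

The second is from Chapter 12 of \cite{DL}. For $1\le j\le l$, the
intertwining operators of type
$\binom{L(\Lambda_j)}{L(\Lambda_j)\;L(\Lambda_0)}$ are the multiples of
\[
\mathcal{Y}(\cdot,x)=Y(\cdot,x)\,e^{i\pi\lambda_j}c(\cdot,\lambda_j),
\]
where each of the last two factors acts on every $V_P^\beta$ as a nonzero
scalar. Thus there are constants $\kappa_j(\beta)\ne0$, $\beta\in Q$,
such that
\begin{equation}\label{int}
\mathcal{Y}(e^{\lambda_j},x)w=\kappa_j(\beta)\,E^-(-\lambda_j,x)\,
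e^{\lambda_j}\,\Phi_{\lambda_j}(x)w,\qquad w\in V_P^\beta.
\end{equation}
As in \cite{C}, we normalize so that $\kappa_j(0)=1$, we denote by
$\Yc(e^{\lambda_j},x)$ the coefficient of $x^0$ in (\ref{int}), and we
denote by $e^{\lambda^j}$ the operator of multiplication by
$e^{\alpha_j-\lambda_j}$.

\begin{remark}
Some authors twist the operators $e^\lambda$ by the cocycle. This
rescales them by a nonzero constant on each $V_P^\mu$, which changes none
of the kernels and images below.
\end{remark}

\section{Principal subspaces}

Recall the series $y_i(z)=E^-(-\alpha_i,z)e^{\alpha_i}$ from (\ref{ydef})
and the subalgebra $S\subset V_P$ generated by their coefficients
$y_{i,n}\in V_P^{\alpha_i}$.

\begin{theorem}\label{poly}
The elements $y_{i,n}$ $(1\le i\le l,\ n\ge0)$ are algebraically
independent, and $W(\Lambda_k)=S\,e^{\lambda_k}$ for $k=0,\dots,l$.
\end{theorem}

Call a subspace of $V_P$ \emph{stable} if it is preserved by $h(m)$ for
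all $h\in\mathfrak{h}$ and $m\ge0$.

\begin{lemma}\label{key}
A stable subspace $N$ is preserved by all the operators $x_{\alpha_i}(m)$
if and only if it is preserved by multiplication by all the $y_{i,n}$.
\end{lemma}

\begin{proof}
Since the $h(0)$ preserve $N$, it is the sum of the spaces
$N^\mu=N\cap V_P^\mu$. Since the $h(m)$ with $m>0$ preserve $N$, the
operators $E^+(\pm\alpha_i,x)$ map $N^\mu$ into $N^\mu[x^{-1}]$. By
(\ref{Y}), for $w\in N^\mu$ we have
\begin{align*}
Y(e^{\alpha_i},x)\,w&=\epsilon(\alpha_i,\mu)\,x^{\la\alpha_i,\mu\ra}\,
y_i(x)\,E^+(-\alpha_i,x)\,w,\\
y_i(x)\,w&=\epsilon(\alpha_i,\mu)^{-1}x^{-\la\alpha_i,\mu\ra}\,
Y(e^{\alpha_i},x)\,E^+(\alpha_i,x)\,w.
\end{align*}
The first formula gives one implication and the second gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We have $y_{i,0}=e^{\alpha_i}$, and for $n\ge1$ the ratio
$y_{i,n}/y_{i,0}$ is $\alpha_i(-n)/n$ plus a polynomial in
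$\alpha_i(-1),\dots,\alpha_i(-n+1)$. So the $y_{i,n}$ arise from the
algebraically independent elements $e^{\alpha_i}$, $\alpha_i(-n)$ by an
invertible triangular change of variables. Hence they are algebraically
independent.

The line $\C e^{\lambda_k}$ is stable. The space $W(\Lambda_k)$ is
therefore stable, because
$[h(m),x_\alpha(n)]=\la h,\alpha\ra x_\alpha(m+n)$. The space
$Se^{\lambda_k}$ is stable as well, because each $h(m)$ with $m\ge0$ is a
derivation and, by (\ref{der}),
\begin{equation}\label{hy}
h(m)\cdot y_i(z)=\la h,\alpha_i\ra\,z^m\,y_i(z).
\end{equation}
Now $W(\Lambda_k)$ is the smallest subspace containing $e^{\lambda_k}$
and preserved by the $x_{\alpha_i}(m)$, while $Se^{\lambda_k}$ is the
smallest subspace containing $e^{\lambda_k}$ and preserved by the
$y_{i,n}$. By Lemma \ref{key}, each contains the other.
\end{proof}

\section{Exact sequences and recursions}

Fix $j\in\{1,\dots,l\}$. By Theorem \ref{poly} there is an algebra
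endomorphism $\sigma_j$ of $S=W(\Lambda_0)$ defined by
\[
\sigma_j(y_{j,0})=0,\qquad\sigma_j(y_{j,n+1})=-y_{j,n},\qquad
\sigma_j(y_{i,n})=y_{i,n}\quad(i\ne j).
\]
It preserves each summand $S^\beta=S\cap V_P^\beta$ of
$S=\bigoplus_{\beta\in Q}S^\beta$.

\begin{lemma}\label{shift}
For $f\in S^\beta$ we have
$\Yc(e^{\lambda_j},x)f=\kappa_j(\beta)\,\sigma_j(f)\,e^{\lambda_j}$.
\end{lemma}

\begin{proof}
Exponentiating (\ref{hy}) gives, for $\lambda\in P$,
\begin{equation}\label{Phi}
\Phi_\lambda(x)\,y_i(z)=x^{\la\lambda,\alpha_i\ra}
(1-z/x)^{\la\lambda,\alpha_i\ra}y_i(z)
=(x-z)^{\la\lambda,\alpha_i\ra}y_i(z),
\end{equation}
where binomials are expanded in nonnegative powers of the second
variable. So $\Phi_{\lambda_j}(x)$ fixes $y_{i,n}$ for $i\ne j$ and sends
$y_{j,n}$ to $xy_{j,n}-y_{j,n-1}$, with $y_{j,-1}=0$. Since
$\Phi_{\lambda_j}(x)$ is multiplicative, $\Phi_{\lambda_j}(x)f$ is a
polynomial in $x$ with constant term $\sigma_j(f)$. The factor
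$E^-(-\lambda_j,x)$ in (\ref{int}) is a power series in $x$ with constant
term $1$, and the formula follows.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For each $j=1,\dots,l$, the operators $e^{\lambda^j}$ and
$\Yc(e^{\lambda_j},x)$ restrict to an exact sequence
\[
0\longrightarrow W(\Lambda_j)\xrightarrow{\;e^{\lambda^j}\;}W(\Lambda_0)
\xrightarrow{\;\Yc(e^{\lambda_j},x)\;}W(\Lambda_j)\longrightarrow0.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{poly}, $W(\Lambda_0)=S$ and
$W(\Lambda_j)=Se^{\lambda_j}$. The first map sends $fe^{\lambda_j}$ to
$fe^{\alpha_j}=y_{j,0}f$, so it is injective with image $y_{j,0}S$. The
endomorphism $\sigma_j$ kills $y_{j,0}$ and, up to sign, maps the other
variables bijectively onto the set of all the variables. So it is
surjective with kernel $y_{j,0}S$. By Lemma \ref{shift}, the second map
has image $Se^{\lambda_j}$ and kernel $y_{j,0}S$.
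\end{proof}

\begin{remark}
Nothing in this proof is special to type $A$. It applies verbatim in
types $D$ and $E$ if $W(\Lambda_j)$ is read as
$U(\nb)\cdot e^{\lambda_j}$, which is the setting of \cite{CalLM}.
\end{remark}

We turn to the graded dimensions
\[
\chi_k(x_1,\dots,x_l;q)=\operatorname{tr}|_{W(\Lambda_k)}\,
x_1^{\lambda_1}\cdots x_l^{\lambda_l}q^{L(0)}.
\]
Here $L(0)$ gives the grading by weight, in which $\alpha_i(-n)$
contributes $n$ and $e^\mu$ contributes $\frac12\la\mu,\mu\ra$. Let
$\chi_k'$ be $\chi_k$ divided by the term contributed by
$e^{\lambda_k}$, so that
\[
\chi_k=x_1^{\la\lambda_1,\lambda_k\ra}\cdots x_l^{\la\lambda_l,\lambda_k\ra}
q^{\frac12\la\lambda_k,\lambda_k\ra}\chi_k'.
\]
Consider a monomial $\pi=y_{i_1,n_1}\cdots y_{i_s,n_s}$ in which $r_i$
factors have first index $i$, and put $\beta=\sum_ir_i\alpha_i$. Then
$\pi e^\mu\in V_P^{\beta+\mu}$ and
\begin{equation}\label{wt}
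\wt(\pi e^\mu)=n_1+\dots+n_s+\tfrac12\la\beta+\mu,\beta+\mu\ra.
\end{equation}

\begin{theorem}\label{rec}
For $j=1,\dots,l$,
\[
\chi_0(x_1,\dots,x_l;q)=\chi_0(x_1,\dots,x_jq,\dots,x_l;q)
+x_jq\,\chi_0(x_1q^{a_{j1}},\dots,x_lq^{a_{jl}};q).
\]
\end{theorem}

\begin{proof}
By (\ref{wt}), multiplication by $y_{j,0}=e^{\alpha_j}$ raises the weight
of $\pi$ by $1+\sum_ia_{ji}r_i$. It also raises $r_j$ by $1$. So the
second term on the right is the graded dimension of the kernel
$y_{j,0}S$ in Theorem \ref{main}.

Multiplication by $e^{\lambda_j}$ raises the weight of $\pi$ by
$r_j+\frac12\la\lambda_j,\lambda_j\ra$, so the first term on the right is
$\chi_j'$. Since $\sigma_j$ lowers the weight by $r_j$, the map
$\Yc(e^{\lambda_j},x)$ raises it by exactly
$\frac12\la\lambda_j,\lambda_j\ra$. Hence $\chi_j'$ is the graded
dimension of the quotient of $W(\Lambda_0)$ by the kernel.
\end{proof}

The closed formulas of \cite{G} and \cite{C} can be read off without
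solving the recursions. Write $(q)_r=(1-q)\cdots(1-q^r)$.

\begin{corollary}
For $k=0,\dots,l$, with the convention $r_0=0$,
\[
\chi_k'(x_1,\dots,x_l;q)=\sum_{r_1,\dots,r_l\ge0}
\frac{q^{r_1^2+\dots+r_l^2-r_1r_2-\dots-r_{l-1}r_l+r_k}}
{(q)_{r_1}\cdots(q)_{r_l}}\,x_1^{r_1}\cdots x_l^{r_l}.
\]
\end{corollary}

\begin{proof}
The vectors $\pi e^{\lambda_k}$ form a basis of $W(\Lambda_k)$. The
monomials of degree $r$ in $y_{i,0},y_{i,1},\dots$, counted by the sum of
their second indices, have generating function $1/(q)_r$. Now apply
(\ref{wt}).
\end{proof}

\section{Presentations of the principal subspaces}

Let $I_{\Lambda_k}$ be the annihilator of $v_{\Lambda_k}$ in $U(\nb)$,
and let $\nb^+=\mathfrak{n}\otimes\C[t]$. Let $K_k$ be the left ideal of
$U(\nb)$ generated by $\nb^+$, by the elements
\[
R^{[i]}_{t;-1}=\sum_{\substack{m_1+m_2=t\\ m_1,m_2\le-1}}
x_{\alpha_i}(m_1)x_{\alpha_i}(m_2)\qquad(1\le i\le l,\ t\in\Z),
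\]
and, if $k\ne0$, by $x_{\alpha_k}(-1)$. We first prove the presentation
in the form given in \cite{CalLM}, and then deduce the form given in
\cite{C}. The spanning argument below is the symmetric polynomial
argument of \cite{FS}. Theorem \ref{poly} supplies the linear
independence.

\begin{theorem}\label{pres}
For $k=0,\dots,l$ we have $I_{\Lambda_k}=K_k$.
\end{theorem}

\begin{proof}
Write $X_i(z)=\sum_mx_{\alpha_i}(m)z^{-m-1}$. To a sequence
$(i_1,\dots,i_s)$ of indices attach the polynomials
\[
A=\prod_{(a,b):\;i_b=i_a+1}(z_a-z_b),\qquad
B=\prod_{a<b:\;i_a=i_b}(z_a-z_b)^2\prod_{a:\;i_a=k}z_a.
\]
Repeated use of (\ref{Y}) and (\ref{Phi}) gives
\begin{equation}\label{prod}
A\,X_{i_1}(z_1)\cdots X_{i_s}(z_s)\,e^{\lambda_k}
=c\,B\,y_{i_1}(z_1)\cdots y_{i_s}(z_s)\,e^{\lambda_k}
\end{equation}
for some constant $c\ne0$. The highest weight vector $e^{\lambda_k}$ is
killed by $\nb^+$. Taking $s=1$ in (\ref{prod}) shows that it is killed
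by $x_{\alpha_k}(-1)$ if $k\ne0$. Taking $s=2$, $i_1=i_2$ and $z_1=z_2$
shows that it is killed by the $R^{[i]}_{t;-1}$. So there is a
surjection of $\nb$-modules
\[
\rho:\mathcal{M}=U(\nb)/K_k\longrightarrow W(\Lambda_k),
\]
and we must show that $\rho$ is injective.

Let $v\in\mathcal{M}$ be the class of $1$. The module $\mathcal{M}$ is
graded, with $x_\alpha(m)$ of weight $-m$, and its weights are
nonnegative by the Poincar\'e-Birkhoff-Witt theorem. Hence
$X_i(z)\mathcal{M}\subset\mathcal{M}((z))$. Consider
\[
G=A\,X_{i_1}(z_1)\cdots X_{i_s}(z_s)\,v.
\]
The bracket $[x_{\alpha_i}(m),x_{\alpha_j}(n)]$ depends only on $m+n$,
and it vanishes unless $|i-j|=1$. Thus $(z-w)[X_i(z),X_j(w)]=0$ if
$|i-j|=1$, and $[X_i(z),X_j(w)]=0$ otherwise. It follows that the factors
$X_{i_a}(z_a)$ in $G$ may be reordered freely. In particular $G$, like
$A$ and $B$, is unchanged when the pairs $(i_a,z_a)$ are permuted.

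Moving $X_{i_a}(z_a)$ next to $v$, we see that $G$ has no negative powers
of $z_a$, and that it is divisible by $z_a$ if $i_a=k$. Suppose that
$i_a=i_b=i$ with $a\ne b$, and move both factors next to $v$. The power
series $X_i(z_a)X_i(z_b)v$ takes the value
$\sum_tz^{-t-2}R^{[i]}_{t;-1}v=0$ at $z_a=z_b=z$. So $G$ vanishes at
$z_a=z_b$, and being symmetric in these two variables, it is divisible by
$(z_a-z_b)^2$. Each homogeneous component of $G$ is a polynomial with
coefficients in $\mathcal{M}$, and the divisors just found are pairwise
coprime. Therefore
\[
G=BF\quad\text{for a unique }F\in\mathcal{M}[[z_1,\dots,z_s]].
\]
The series $F$ is also unchanged when the pairs $(i_a,z_a)$ are permuted.
So its coefficient of $z_1^{n_1}\cdots z_s^{n_s}$ depends only on the
monomial $\pi=y_{i_1,n_1}\cdots y_{i_s,n_s}$. Call this coefficient
$v_\pi$, and let $\mathcal{M}'$ be the span of all the $v_\pi$.

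The image of $X_{i_1}(z_1)\cdots X_{i_s}(z_s)v$ in
$(\mathcal{M}/\mathcal{M}')((z_1))\cdots((z_s))$ is killed by $A\ne0$.
This space is a vector space over the field $\C((z_1))\cdots((z_s))$, so
the image is zero. The coefficients of all these products span
$\mathcal{M}$, and hence $\mathcal{M}'=\mathcal{M}$. Finally,
(\ref{prod}) shows that $\rho(v_\pi)$ is a nonzero multiple of
$\pi e^{\lambda_k}$. These vectors are linearly independent by Theorem
\ref{poly}, so $\rho$ is injective.
\end{proof}

To state the result as in \cite{C}, let $\widetilde{U(\nb)}$ be the
completion of $U(\nb)$ with respect to the left ideals
$U(\nb)(\mathfrak{n}\otimes t^N\C[t])$, $N\ge0$. It acts on $V_P$ and
contains the sums
\[
R_t^{[i]}=\sum_{m_1+m_2=t}x_{\alpha_i}(m_1)x_{\alpha_i}(m_2).
\]
Let $\mathcal{J}$ be the two-sided ideal generated by these sums, and let
$\mathcal{I}^+=\widetilde{U(\nb)\nb^+}$ be the closure of $U(\nb)\nb^+$.
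We need only the following properties of the completion: $\mathcal{I}^+$
is a left ideal that kills $v_{\Lambda_k}$ and contains
$R_t^{[i]}-R^{[i]}_{t;-1}$, and
$\widetilde{U(\nb)}=U(\nb)+\mathcal{I}^+$.

\begin{corollary}
Modulo $\widetilde{U(\nb)\nb^+}$ we have
\[
I_{\Lambda_0}\equiv\mathcal{J},\qquad
I_{\Lambda_j}\equiv\mathcal{J}+U(\nb)x_{\alpha_j}(-1)\quad(j=1,\dots,l).
\]
\end{corollary}

\begin{proof}
Since $R^{[i]}_{t;-1}\in\mathcal{J}+\mathcal{I}^+$, Theorem \ref{pres}
shows that each left side is contained in the right side plus
$\mathcal{I}^+$. Conversely, $x_{\alpha_j}(-1)\in I_{\Lambda_j}$, and
$\mathcal{J}$ acts as zero on $V_P$ by the standard identity
$Y(e^{\alpha_i},x)^2=0$ (see \cite{LL}). Write $u\in\mathcal{J}$ as
$u'+u''$ with $u'\in U(\nb)$ and $u''\in\mathcal{I}^+$. Then
$u'v_{\Lambda_k}=0$, so $u\in I_{\Lambda_k}+\mathcal{I}^+$.
\end{proof}

\end{document}
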